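\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dt}{\mathsf D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
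\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[The effective mass of the Pauli--Fierz electron: a short proof]{Superlinear growth of the Pauli--Fierz effective mass:\\ a short proof by magnetic fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h=m_{\rm eff}/m$ be the ratio of effective to bare mass for the spinless Pauli--Fierz electron with sharp ultraviolet cutoff $\Lambda$, and let $\lambda=\Lambda/m$. Futakuchi recently showed that, at fixed coupling, $h\ge\lambda^{8/7-\epsilon}$ for large $\lambda$, so that no bare mass reproduces a given physical mass beyond a finite cutoff. We give a short proof of the slightly stronger bound $h\ge c\,\lambda^{8/7}(\log\lambda)^{-2}$. About the self-energy we need only the variational upper bound of Lieb and Loss. The field is observed through its fluxes across unit circles, which reduces the energy estimates to two one-dimensional inequalities. The photon cloud is then confined by the pull-through formula and a weighted semigroup bound, with a weight that does not depend on the position of the electron.
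\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The question}
A non-relativistic electron of bare mass $m$, minimally coupled to the quantized radiation field with cutoff $\Lambda$, carries a cloud of photons. Its inertia is measured by the effective mass $m_{\rm eff}$, the inverse curvature of the energy--momentum relation at zero momentum. For a fixed fine structure constant $\alpha$, the ratio $h=m_{\rm eff}/m$ is a function of $\lambda=\Lambda/m$ alone. To renormalize the mass is to solve
\begin{equation}\label{eq:ren}
m\,h(\Lambda/m)=m_{\rm phys}
\end{equation}
for $m$. The left side equals $\Lambda\,h(\lambda)/\lambda$, so solvability for large $\Lambda$ depends on the growth of $h$ \cite{HSp05}. Lieb and Loss \cite{LL02} expected \eqref{eq:ren} to have no solution for large $\Lambda$. Futakuchi \cite[Theorem~B]{Fu26b} confirmed this by proving $h(\lambda)\ge\lambda^{8/7-\epsilon}$ for every $\epsilon>0$ and all large $\lambda$. That proof is long, and it builds on the analysis of the self-energy in a second paper \cite{Fu26a}. Our purpose is to give a short proof that depends on neither paper.

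\subsection{Results}
\begin{maintheorem}[Theorem~\ref{thm:main}]
For every $\alpha>0$ there are $c>0$ and $\lambda_0$ such that
\[
h(\lambda)\ \ge\ c\,\frac{\lambda^{8/7}}{(\log\lambda)^2}\qquad(\lambda\ge\lambda_0).
\]
In particular $h(\lambda)\ge\lambda^{8/7-\epsilon}$ for every $\epsilon>0$ and all large $\lambda$, and $\iota_{\rm PF}(\alpha):=\inf_{\lambda>0}h(\lambda)/\lambda$ is positive.
\end{maintheorem}

\begin{maincorollary}[Corollary~\ref{cor:ren}]
Equation \eqref{eq:ren} has no solution if $\Lambda>m_{\rm phys}/\iota_{\rm PF}(\alpha)$.
\end{maincorollary}

These statements contain Theorem~B and Corollary~C of \cite{Fu26b}, with the loss $\lambda^{\epsilon}$ reduced to $(\log\lambda)^2$.

\subsection{Methods}
Take $\Lambda=1$, so that the kinetic energy carries the large factor $\lambda=1/m$. The relevant length is $R\asymp\lambda^{1/7}$. As in \cite{Fu26b}, we multiply the ground state by $\ee^{ipX}$, where the \emph{estimator} $X$ is a function of the field configuration. If $X$ follows translations of the field rigidly, except on a very unlikely event, then $1/m_{\rm eff}$ is essentially bounded by the mean squared field gradient of $X$. We construct such an $X$ with mean squared gradient $O(R^{-1}(\log\lambda)^2)$ in three steps.

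\emph{Fluxes.} Let $\varphi(y)$ be the magnetic flux, in units of the flux quantum, through a unit circle centred at $y$. Informally, a ball of radius $R$ is a \emph{deep hole} if $\varphi$ is within $1/R$ of an integer on a good part of it. It is a \emph{shallow hole} if the same holds with a small constant in place of $1/R$. The spectrum of the magnetic Laplacian on a circle shows that the electron stays within distance $L\asymp R\log\lambda$ of a deep hole. The uncertainty principle for one oscillator shows that holes require photons, and that the available energy pays for only $O(1)$ deep holes on average.

\emph{Confinement of the photons.} By the pull-through formula, a photon at $y$ was emitted near $y$ an imaginary time of order one earlier. The electron, and hence a deep hole, was then near $y$. The presence of a deep hole near $y$ is a property of the field alone. Its rate of change therefore does not involve $\lambda$, and it is small. Thus photons of frequency about one, and with them shallow holes, occur only near deep holes.

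\emph{The estimator.} Project the shallow holes to the third axis and thicken them by $L$. The result has expected length $O(L)$. Walk up the axis from the electron, gaining inside this set and losing outside, and let $X$ be the largest gain. This function is covariant, up to a negligible error, for any number and arrangement of holes. Its gradient is controlled by a first moment.

\subsection{Relation to previous work}
The closest work is \cite{Fu26b}, which contains the only earlier proof we know of. We take two ideas from it: the boost bound (Lemma~\ref{lem:boost}), and the use of a deep and a shallow level of the field, with the position read from the shallow one. The exponent $8/7$ has the same origin in both proofs.

The three steps above replace Sections~7--11 and Appendices~D--F of \cite{Fu26b}, together with their input from \cite{Fu26a}. Using fluxes removes the periodization, the block Born--Oppenheimer bound and the Neumann estimate for band-limited fields. Proposition~\ref{prop:photons} removes the splitting of the field into internal and external parts, the localization in collective coordinates, the selection of candidates and the Gaussian domination. The form of $X$ removes the auxiliary core locator and the estimates on window shells.

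The individual tools are classical. Laptev and Weidl \cite{LW99} bounded magnetic forms from below by the distance of circular fluxes to the integers. Lemma~\ref{lem:unc} is a periodic variant of the uncertainty principle in \cite[Sect.~2]{LL99}, whose commutator method goes back to \cite{LY58}. Proposition~\ref{prop:electron} is an Agmon estimate \cite{Ag82}, and Lemma~\ref{lem:semigroup} is the argument of Gaffney and Davies \cite{Ga59,Da92}. The pull-through formula is a familiar means of localizing photons at fixed cutoff \cite{GLL01,HSi23}.

For the effective mass at small coupling and fixed cutoff see \cite{HSp05,BCFS07,FP10}. For the polaron, trial states built from the exact ground state were used by Lieb and Seiringer \cite{LS20} and by Brooks \cite{Br24}.

\subsection{Caveats}
Our constants depend on $\alpha$ and are not tracked. We make no claim that $8/7$ is optimal. The explicit cutoff-independent bound of \cite[Theorem~A]{Fu26b} is a separate result with a short proof of its own, and we do not revisit it. The results on the model that we quote without proof are the three qualitative facts of Theorem~\ref{thm:facts}.

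\subsection{Organization}
Section~\ref{sec:model} fixes the model and states the theorem. Section~\ref{sec:prelim} contains the calculus of multipliers. Sections~\ref{sec:flux}, \ref{sec:holes} and~\ref{sec:proof} carry out the three steps, and Section~\ref{sec:discussion} adds some comments. For completeness, the appendices prove the Lieb--Loss upper bound and the pull-through formula.

\section{Model and main results}\label{sec:model}

\subsection{The Hamiltonian and its fibers}
Let $\F$ be the boson Fock space over the transverse fields $\{f\in L^2(\R^3;\mathbb C^3):k\cdot f(k)=0\}$. We write $a(f)=\int\overline{f(k)}\cdot a(k)\dd k$, where $a(k)$ is the transverse vector-valued annihilation operator. Put $\Hf=\mathrm d\Gamma(|k|)$, $\Pf=\mathrm d\Gamma(k)$ and
\[
A(y)=(2\pi)^{-3/2}\int_{|k|\le\Lambda}\frac{\ee^{ik\cdot y}a(k)+\ee^{-ik\cdot y}a^*(k)}{\sqrt{2|k|}}\dd k .
\]
For a charge $e\ne0$, with $\alpha=e^2/4\pi$, the Hamiltonian on $L^2(\R^3_x;\F)$ and its fibers on $\F$ are
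\[
H=\frac1{2m}\bigl(-i\nabla_x-eA(x)\bigr)^2+\Hf,\qquad H(P)=\frac1{2m}(P-V)^2+\Hf,\qquad V:=\Pf+eA(0).
\]
Let $E(P):=\inf\spec H(P)$ and $E:=E(0)$.

\begin{theorem}\label{thm:facts}
The following hold for all $e\in\R$ and $m,\Lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item \cite{Hi02,Hi07,LMS07} $H$ is self-adjoint on $D(\Delta)\cap D(\Hf)$, and $H(P)$ on $D(\Pf^2)\cap D(\Hf)$. After Fourier transformation in $x$, the operator $\ee^{ix\cdot\Pf}H\ee^{-ix\cdot\Pf}$ is $\int^\oplus H(P)\dd P$.
\item \cite{Hi07,LMS07} $E(P)\ge E$ for all $P$.
\item \cite[Theorem~2]{HSi23} $H(0)$ has a normalized ground state $\psi$.
\end{enumerate}
\end{theorem}

By (i), all fibers have the form domain $D(|\Pf|)\cap D(\Hf^{1/2})$, with forms
\[
q_P[\Psi]=\frac1{2m}\|(V-P)\Psi\|^2+\|\Hf^{1/2}\Psi\|^2 .
\]
These are continuous in $P$. Hence a bounded, $P$-independent lower bound on the direct integral is a lower bound on every fiber. With (ii) this gives $\inf\spec H=E$.

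\subsection{Effective mass and scaling}
\begin{definition}[as in \cite{Fu26b}]
With $\hat z=(0,0,1)$, the ratio $h=m_{\rm eff}/m$ is given by
\[
\frac1h:=2m\limsup_{p\to0}\frac{E(p\hat z)-E}{p^2},
\]
where $h=\infty$ is allowed.
\end{definition}

A dilation of the photon momenta makes $H_{m,\Lambda}(P)$ unitarily equivalent to $\Lambda H_{m/\Lambda,1}(P/\Lambda)$. So $h$ depends only on $e$ and $\lambda=\Lambda/m$. In all proofs we take
\[
\Lambda=1,\qquad m=1/\lambda .
\]
In these units the upper bound of Lieb and Loss \cite[Theorem~1.1]{LL99} (see also \cite{BH22}) reads
\begin{equation}\label{eq:LL}
E\le C_0\lambda^{5/7}\qquad(\lambda\ge1),
\end{equation}
with $C_0$ depending only on $e$. Appendix~\ref{app:LL} contains a proof.

\subsection{Main results}
\begin{theorem}\label{thm:main}
Let $\alpha>0$. Then $h(\lambda)\ge1$ for all $\lambda>0$, and there are $c>0$ and $\lambda_0$ such that
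\[
h(\lambda)\ge c\,\lambda^{8/7}(\log\lambda)^{-2}\qquad(\lambda\ge\lambda_0).
\]
Consequently $h(\lambda)\ge\lambda^{8/7-\epsilon}$ for each $\epsilon>0$ and all large $\lambda$, $h(\lambda)/\lambda\to\infty$, and $\iota_{\rm PF}(\alpha)>0$.
\end{theorem}

\begin{corollary}\label{cor:ren}
If \eqref{eq:ren} has a solution $m>0$, then $\Lambda\le m_{\rm phys}/\iota_{\rm PF}(\alpha)$.
\end{corollary}
\begin{proof}
We have $m_{\rm phys}=\Lambda\,h(\lambda)/\lambda\ge\Lambda\,\iota_{\rm PF}(\alpha)$.
\end{proof}

From now on $C$ denotes constants that depend only on $e$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lipschitz functions of the field as multipliers}
We use the Schr\"odinger representation of the modes $|k|\le1$ (see \cite{Ar18}). Thus $\F=L^2(\mu)\otimes\F_>$, where $\F_>$ belongs to the uncoupled modes $|k|>1$ and $\mu$ is the Gaussian law of the field in the vacuum. Its covariance is smooth, so $\mu$ lives on $C^\infty(\R^3;\R^3)$. The operator $A(y)$ multiplies by the value at $y$ of the configuration, which we also call $A$. We write $\langle\cdot\rangle$ and $\Prob$ for expectations and probabilities in the ground state $\psi$.

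Two groups act on configurations. The \emph{translations} $(\tau_aA)(y):=A(y-a)$ preserve $\mu$, and
\[
\ee^{ia\cdot\Pf}F(A)\ee^{-ia\cdot\Pf}=F(\tau_aA).
\]
The \emph{shifts} are $A\mapsto A+v$, $v\in\K$. Here $\K\subset L^2(\R^3;\R^3)$ consists of the divergence-free fields whose unitary Fourier transform $\hat v$ is supported in $|k|\le1$. Shifts preserve $\mu$-null sets. Put $a_v:=a(\sqrt{2|k|}\,\hat v)$, so that $[a_v,A(y)]=v(y)$. In the decomposition $a_v=\phi_v+i\pi_v$ into self-adjoint field operators, $D(a_v)=D(\phi_v)\cap D(\pi_v)$, $\phi_v$ is a multiplication operator, and
\[
\ee^{it\pi_v}F(A)\ee^{-it\pi_v}=F(A+tv).
\]
For an orthonormal basis $(v_j)$ of $\K$, and with $H_>$ the field energy in $\F_>$,
\begin{equation}\label{eq:Hf}
\|\Hf^{1/2}\Psi\|^2=\frac12\sum_j\|a_{v_j}\Psi\|^2+\|H_>^{1/2}\Psi\|^2,
\end{equation}
with equality of domains.

We call a bounded Borel function $F$ \emph{shift-Lipschitz} if $|F(A+v)-F(A)|\le\mathrm{const}\,\|v\|$ for all $A$ and $v\in\K$. We call it \emph{translation-Lipschitz} if $|F(\tau_aA)-F(A)|\le\mathrm{const}\,|a|$ for all $A$ and $a$. We use the notation
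\[
|\nabla F|(A):=\limsup_{v\to0}\frac{|F(A+v)-F(A)|}{\|v\|},\qquad\Dt F(A):=\nabla_aF(\tau_aA)\big|_{a=0},
\]
and write $\partial_vF$ for the derivative along $v\in\K$.

\begin{lemma}[Product rules]\label{lem:product}
Let $F$ be real.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is shift-Lipschitz, it preserves $D(a_v)$ and $D(\Hf^{1/2})$, and $[a_v,F]=\partial_vF$. Almost everywhere, $\Gamma_F:=\sum_j(\partial_{v_j}F)^2\le|\nabla F|^2$.
\item If $F$ is also translation-Lipschitz, it preserves the form domain of the fibers, and there $[V,F]=-i\Dt F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $A$, the map $v\mapsto F(A+v)$ is almost everywhere differentiable on any given finite-dimensional subspace of $\K$, by Rademacher's theorem. By Fubini's theorem and quasi-invariance, it is differentiable there at $v=0$ for $\mu$-almost every $A$. This gives the existence of $\partial_vF$ and the bound on $\Gamma_F$. For $\Psi\in D(\pi_v)$, dominated convergence gives
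\[
\frac{\ee^{it\pi_v}-1}tF\Psi=\frac{F(\cdot+tv)-F}t\,\ee^{it\pi_v}\Psi+F\,\frac{\ee^{it\pi_v}-1}t\Psi\ \longrightarrow\ (\partial_vF)\Psi+iF\pi_v\Psi .
\]
By Stone's theorem, $F\Psi\in D(\pi_v)$ and $i[\pi_v,F]=\partial_vF$. Since $F$ commutes with $\phi_v$ and $H_>$, (i) follows from \eqref{eq:Hf}. The same argument for translations gives $i[\Pf,F]=\Dt F$, and $F$ commutes with $A(0)$.
\end{proof}

If $T$ is $a_v$ or a component of $V$, then $[T,F]$ commutes with $F$. Expanding the squares gives the localization identity
\begin{equation}\label{eq:IMS}
\|TF\Psi\|^2=\Rea\ip{TF^2\Psi}{T\Psi}+\|[T,F]\Psi\|^2 .
\end{equation}
In particular, for $F$ as in Lemma~\ref{lem:product}(ii),
\begin{equation}\label{eq:agmon}
q_0[F\psi]=\Bigl\langle EF^2+\frac\lambda2|\Dt F|^2+\frac12\Gamma_F\Bigr\rangle .
\end{equation}

\subsection{The boost bound}
The next lemma is the one in \cite[Sect.~6.4]{Fu26b}, stated for Lipschitz functions.

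\begin{lemma}[Boost bound]\label{lem:boost}
If $X$ is real, shift-Lipschitz and translation-Lipschitz, then
\[
\frac\lambda h\le\lambda\bigl\langle|\Dt X-\hat z|^2\bigr\rangle+\bigl\langle|\nabla X|^2\bigr\rangle .
\]
The choice $X=0$ gives $h\ge1$.
\end{lemma}
\begin{proof}
Apply the product rules to $\cos pX$ and $\sin pX$. Conjugation by $\ee^{ipX}$ then replaces $V$ by $V+p\Dt X$ and $a_v$ by $a_v+ip\,\partial_vX$. So, for some $c_1\in\R$ and all $p\in\R$,
\[
E\le E(p\hat z)\le q_{p\hat z}[\ee^{ipX}\psi]=E+c_1p+\frac{p^2}2\bigl\langle\lambda|\Dt X-\hat z|^2+\Gamma_X\bigr\rangle .
\]
This forces $c_1=0$, and the claim follows from the definition of $h$.
\end{proof}

\subsection{A weighted semigroup bound}
On $L^2(\R^3_x;\F)$, a function of the field that does not depend on $x$ commutes with the kinetic energy. For this reason $\lambda$ is absent from the following estimate.

\begin{lemma}\label{lem:semigroup}
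Let $F\ge0$ be shift-Lipschitz with $|\nabla F|\le F/2$. For $\Psi\in L^2(\R^3_x;\F)$ and $t\ge0$,
\[
\|F\ee^{-t(H-E)}\Psi\|\le\ee^{t/8}\|F\Psi\| .
\]
\end{lemma}
\begin{proof}
Let $\Psi_t:=\ee^{-t(H-E)}\Psi$. For $t>0$, \eqref{eq:Hf}, \eqref{eq:IMS} and $H\ge E$ give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|F\Psi_t\|^2&=-2\Rea\ip{F^2\Psi_t}{(H-E)\Psi_t}\\
&=-2\|(H-E)^{1/2}F\Psi_t\|^2+\ip{\Psi_t}{\Gamma_F\Psi_t}\le\tfrac14\|F\Psi_t\|^2 .\qedhere
\end{align*}
\end{proof}

\section{Fluxes through unit circles}\label{sec:flux}

Let $\gamma(\theta):=(\cos\theta,\sin\theta,0)$ and
\[
\varphi(y)=\varphi_A(y):=\frac e{2\pi}\int_0^{2\pi}A(y+\gamma(\theta))\cdot\gamma'(\theta)\dd\theta .
\]
This is linear in $A$. For $v\in\K$ we have $\|\varphi_v\|_2\le|e|\|v\|$ and $\|\varphi_v\|_\infty\le C\|v\|$. Given $R\ge2$ and $0<\delta\le\frac12$, define
\[
d_\delta(t):=\Bigl(1-\frac{\dist(t,\Z)^2}{\delta^2}\Bigr)_+,\qquad M_\delta(y):=\frac1{|B_R|}\int_{B(y,R)}d_\delta(\varphi(z))\dd z\in[0,1],
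\]
where $|B_R|=\frac{4\pi}3R^3$. The function $M_\delta$ increases with $\delta$, and it is covariant: $M_\delta(y;\tau_aA)=M_\delta(y-a;A)$. Moreover
\begin{align}
|M_\delta(y)-M_\delta(y')|&\le|y-y'|/R,\label{eq:lip-y}\\
|M_\delta(y;A+v)-M_\delta(y;A)|&\le\delta^{-1}R^{-3/2}\|\varphi_v\|_{L^2(B(y,R))}.\label{eq:lip-A}
\end{align}
The first bound holds because $|B(y,R)\setminus B(y',R)|\le\pi R^2|y-y'|$. The second follows from the Cauchy--Schwarz inequality, since $d_\delta$ has Lipschitz constant $2/\delta$.

\subsection{The kinetic energy outside deep holes}
\begin{lemma}\label{lem:magnetic}
In the sense of forms, $H(0)\ge\dfrac\lambda{20R^2}\bigl(1-M_{1/R}(0)\bigr)$.
\end{lemma}
\begin{proof}
Fix a smooth $A$ and $u\in C_c^\infty(\R^3)$, and write $p_A:=-i\nabla-eA$. On the circle $y+\gamma$, the tangential component of $p_A$ is gauge equivalent to $-i\partial_\theta-\varphi(y)$, whose spectrum is $\Z-\varphi(y)$. The function $n(y):=1-d_{1/R}(\varphi(y))$ is at most $R^2\dist(\varphi(y),\Z)^2$. Integrating over $y$, we get
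\[
\int_0^{2\pi}\!\!\int n(y)\,|u(y+\gamma(\theta))|^2\dd y\,\frac{\mathrm d\theta}{2\pi}\le R^2\|p_Au\|^2 .
\]
For $|z|\le R$, the diamagnetic inequality \cite[Theorem~7.21]{LL01} gives
\[
\bigl\||u|(\cdot+z)-|u|(\cdot+\gamma(\theta))\bigr\|\le2R\,\bigl\|\nabla|u|\bigr\|\le2R\,\|p_Au\| .
\]
As $0\le n\le1$, these two bounds imply $\int n(y)|u(y+z)|^2\dd y\le(2+8)R^2\|p_Au\|^2$. Averaging over $|z|\le R$ yields
\[
\int\bigl(1-M_{1/R}(x)\bigr)|u(x)|^2\dd x\le10R^2\|p_Au\|^2 .
\]
By density \cite[Theorem~7.22]{LL01} this holds whenever $u,p_Au\in L^2$. Integration over $A$ gives $H\ge\frac\lambda{20R^2}(1-M_{1/R}(x))$. Conjugation by $\ee^{ix\cdot\Pf}$ turns $M_{1/R}(x)$ into $M_{1/R}(0)$, and the bound passes to every fiber.
\end{proof}

\subsection{Holes require photons}
Fix once and for all a field $w\in\K$ with
\[
\hat w\in C_c^\infty(\{\tfrac12<|k|<1\}),\qquad\varphi_w(0)=1 .
\]
One can take a multiple of $\curl(\chi\hat z)$, where $\hat\chi\ge0$ is a non-zero smooth radial function supported in this annulus. Indeed, the third component of $\curl\curl(\chi\hat z)$ is $(2\pi)^{-3/2}\int(k_1^2+k_2^2)\hat\chi(k)\cos(k\cdot y)\dd k$. It is positive for $|y|\le1$, so the flux is non-zero by Stokes' theorem. Let
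\[
b(y):=a_{\tau_yw}=\int\ee^{ik\cdot y}\sqrt{2|k|}\;\overline{\hat w(k)}\cdot a(k)\dd k .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:number}
\int\|b(y)\psi\|^2\dd y\le C\langle\Hf\rangle\le CE .
\end{equation}

\begin{lemma}\label{lem:unc}
There is $\delta_0\in(0,\frac12]$, depending only on $e$, such that for $0<\delta\le\delta_0$, $y\in\R^3$ and $\Psi\in D(\Hf^{1/2})$,
\[
\ip\Psi{d_\delta(\varphi(y))\Psi}\le\tfrac18\|\Psi\|^2+16\,\delta^2\|b(y)\Psi\|^2 .
\]
\end{lemma}
\begin{proof}
The mean of $d_\delta$ over a period is $4\delta/3$. So $f(t):=\int_0^t(d_\delta-4\delta/3)$ is odd, periodic and $C^1$, and $|f|\le\delta$. Write $b=b(y)$ and $F=f(\varphi(y))$. Since $\varphi_{\tau_yw}(y)=1$, Lemma~\ref{lem:product} gives $[b,F]=f'(\varphi(y))$. With $\beta:=\|\sqrt{2|k|}\,\hat w\|$ we have $\|b^*\Psi\|\le\|b\Psi\|+\beta\|\Psi\|$. For $\|\Psi\|=1$ it follows that
\[
\ip\Psi{d_\delta(\varphi(y))\Psi}-\frac{4\delta}3=\ip{b^*\Psi}{F\Psi}-\ip{F\Psi}{b\Psi}\le\beta\delta+2\delta\|b\Psi\|\le\beta\delta+\frac1{16}+16\delta^2\|b\Psi\|^2 .
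\]
Take $\delta_0:=1/(16(\beta+2))$.
\end{proof}

\section{Shallow holes lie near deep holes}\label{sec:holes}

With $C_0$ from \eqref{eq:LL}, the parameters of the proof are
\begin{equation}\label{eq:param}
R:=\frac{\lambda^{1/7}}{20\sqrt{C_0}},\qquad s:=48\log\lambda,\qquad L:=10sR,\qquad\rho:=\lambda^2 .
\end{equation}
In this section and the next, $\lambda$ is large, depending only on $e$. We measure deep and shallow holes by
\[
M:=M_{1/R},\qquad S:=M_{\delta_0}\ge M,
\]
and we put
\[
\Theta(y):=\sup_{z\in\R^3}\Bigl(M(z)-\frac{|z-y|}L\Bigr),\qquad W(y):=\exp\bigl(-s(\Theta(y)-\tfrac12)_+\bigr).
\]
The weight $W(y)$ equals $1$ if there is no deep hole near $y$, and it is very small if there is a pronounced one. We have $M\le\Theta\le1$. The function $\Theta$ is covariant and $1/L$-Lipschitz in $y$. By \eqref{eq:lip-A}, $M(y)$, $S(y)$ and $\Theta(y)$ are shift-Lipschitz with constant $|e|R^{-1/2}$. Since $sR^{-1/2}\to0$, we obtain
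\begin{equation}\label{eq:W}
|\nabla W(y)|\le\frac{W(y)}2,\qquad|\Dt W(y)|\le\frac{W(y)}{10R},\qquad W(y)\le2W(z)\quad\text{if }|y-z|\le R .
\end{equation}

\subsection{The electron is near a deep hole}
\begin{proposition}\label{prop:electron}
Both $\|W(0)\psi\|^2$ and $\|W(0)V\psi\|^2$ are at most $5\ee^{-s/2}=5\lambda^{-24}$.
\end{proposition}
\begin{proof}
Write $W=W(0)$, $\Theta=\Theta(0)$ and $\mathcal E:=\lambda/(20R^2)=20C_0\lambda^{5/7}$. By Lemma~\ref{lem:magnetic}, \eqref{eq:agmon}, \eqref{eq:LL} and \eqref{eq:W},
\begin{equation}\label{eq:sandwich}
\mathcal E\langle(1-\Theta)W^2\rangle\le q_0[W\psi]\le\Bigl(\frac{\mathcal E}{20}+\frac{\mathcal E}{10}+\frac18\Bigr)\langle W^2\rangle\le\frac{\mathcal E}5\langle W^2\rangle .
\end{equation}
At each configuration, either $1-\Theta\ge\frac14$ or $W^2\le\ee^{-s/2}$. Hence $(1-\Theta)W^2\ge\frac14(W^2-\ee^{-s/2})$, and \eqref{eq:sandwich} gives $\langle W^2\rangle\le5\ee^{-s/2}$. It also gives $\frac\lambda2\|VW\psi\|^2\le\frac{\mathcal E}5\|W\psi\|^2$. Therefore
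\[
\|WV\psi\|\le\|VW\psi\|+\|(\Dt W)\psi\|\le\Bigl(\frac1{7R}+\frac1{10R}\Bigr)\|W\psi\|\le\|W\psi\| .\qedhere
\]
\end{proof}

\subsection{The photons are near deep holes}
The following is the central estimate. Without the weight, we only have the bound $CE$ of \eqref{eq:number}.

\begin{proposition}\label{prop:photons}
$\displaystyle\int\|W(y)\,b(y)\psi\|^2\dd y\le1$.
\end{proposition}
\begin{proof}
\emph{Step 1: the frame of the photon.} Define a unitary operator on $L^2(\R^3;\F)$ by $(\mathcal U\Psi)(y):=\ee^{-iy\cdot\Pf}\Psi(-y)$. By Theorem~\ref{thm:facts}(i), $\tilde H:=\mathcal UH\mathcal U^*$ acts as $H(-k)$ on the Fourier component $\ee^{ik\cdot y}$. By covariance, $\mathcal U$ carries the $x$-independent multiplier $W(0)$ to the operator $(\tilde W\Psi)(y):=W(y)\Psi(y)$. So Lemma~\ref{lem:semigroup} and \eqref{eq:W} give
\begin{equation}\label{eq:davies}
\|\tilde W\ee^{-t(\tilde H-E)}\Psi\|\le\ee^{t/8}\|\tilde W\Psi\| .
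\end{equation}

\emph{Step 2: pull-through.} For almost every $k$ (Appendix~\ref{app:pull}),
\begin{equation}\label{eq:pull}
\sqrt{2|k|}\;\overline{\hat w(k)}\cdot a(k)\psi=-\frac{\lambda e}{(2\pi)^{3/2}}\bigl(H(-k)-E+|k|\bigr)^{-1}\,\overline{\hat w(k)}\cdot V\psi .
\end{equation}
Write the resolvent as a Laplace transform and take the Fourier transform in $k$. For $\Phi(y):=b(y)\psi$ this gives
\begin{equation}\label{eq:duhamel}
\Phi=-\lambda e\int_0^\infty\ee^{-t(\tilde H-E)}\,\Xi_t\dd t,\qquad\Xi_t(y):=K_t(y)\cdot V\psi,
\end{equation}
where $K_t(y):=(2\pi)^{-3/2}\int\ee^{ik\cdot y-t|k|}\,\overline{\hat w(k)}\dd k$. Since $\hat w$ is smooth and supported in $\frac12<|k|<1$, Plancherel's theorem gives
\[
\|(1+|y|^8)K_t\|_2\le C(1+t)^8\ee^{-t/2}.
\]
In particular \eqref{eq:duhamel} converges in norm.

\emph{Step 3: the source.} Use $W(y)\le2W(0)$ for $|y|\le R$ and $W(y)\le1$ for $|y|>R$. By Proposition~\ref{prop:electron} and $\|V\psi\|^2\le2E/\lambda\le1$,
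\[
\|\tilde W\Xi_t\|\le2\|K_t\|_2\,\|W(0)V\psi\|+R^{-8}\bigl\||y|^8K_t\bigr\|_2\le C\lambda^{-8/7}(1+t)^8\ee^{-t/2}.
\]
With \eqref{eq:davies} and \eqref{eq:duhamel} we conclude that
\[
\|\tilde W\Phi\|\le C\lambda^{-1/7}\int_0^\infty(1+t)^8\ee^{-3t/8}\dd t\le1 .\qedhere
\]
\end{proof}

\subsection{The volume of the holes}
We now convert bounds on photons into bounds on probabilities.

\begin{lemma}\label{lem:prob}
Let $0<\delta\le\delta_0$ and $y\in\R^3$. Let $G$ be shift-Lipschitz with constant $|e|R^{-1/2}$, with $-1\le G\le M_\delta(y)-\frac14$, and put $F:=\ee^{s\min(G,0)}$. Then
\[
\Prob(G\ge0)\le\frac{512\,\delta^2}{|B_R|}\int_{B(y,R)}\|F\,b(z)\psi\|^2\dd z+16\lambda^{-6}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:unc} to $F\psi$ and average over $B(y,R)$. By Lemma~\ref{lem:product}, $|[b(z),F]|\le\|w\|\,|\nabla F|\le CsR^{-1/2}F$. Hence
\[
\bigl\langle(G+\tfrac18)F^2\bigr\rangle\le\bigl\langle(M_\delta(y)-\tfrac18)F^2\bigr\rangle\le\frac{32\,\delta^2}{|B_R|}\int_{B(y,R)}\|Fb(z)\psi\|^2\dd z+\frac{Cs^2}R\langle F^2\rangle .
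\]
For large $\lambda$ we have $Cs^2/R\le\frac1{16}$, and we move the last term to the left. The function $(16G+1)F^2$ is at least $1$ where $G\ge0$. It is negative only where $G<-\frac1{16}$, and there it is at least $-16\ee^{-s/8}=-16\lambda^{-6}$. The claim follows.
\end{proof}

Consider the random set of centres of deep holes and of shallow holes far from deep ones,
\[
Z:=\bigl\{y\in B(0,\rho):\ M(y)\ge\tfrac14\bigr\}\cup\bigl\{y\in B(0,\rho):\ S(y)\ge\tfrac14,\ \Theta(y)\le\tfrac12\bigr\}.
\]

\begin{proposition}\label{prop:volume}
\begin{enumerate}[label=(\roman*)]
\item The volume of $Z$ satisfies $\langle|Z|\rangle\le CR^3$.
\item For every configuration, if $|y|\le\rho/2$ and $S(y)\ge\frac12$, then $Z\cap B(y,L)$ contains a ball of radius $R/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We apply Lemma~\ref{lem:prob} twice. First take $\delta=1/R$ and $G=M(y)-\frac14$, and use $F\le1$. Then take $\delta=\delta_0$ and $G=\min(S(y)-\frac14,\frac12-\Theta(y))$. In this case $F\le W(y)\le2W(z)$ for $z\in B(y,R)$. Add the two bounds and integrate over $y\in B(0,\rho)$. By \eqref{eq:number} and Proposition~\ref{prop:photons},
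\begin{equation}\label{eq:volume}
\langle|Z|\rangle\le\frac C{R^2}\int\|b(z)\psi\|^2\dd z+C\int\|W(z)b(z)\psi\|^2\dd z+C\rho^3\lambda^{-6}\le C\Bigl(\frac E{R^2}+1\Bigr).
\end{equation}
Finally $E\le CR^5$ by \eqref{eq:LL}.

(ii) By \eqref{eq:lip-y}, $S\ge\frac14$ on $B(y,R/4)$. If $\Theta\le\frac12$ throughout this ball, the ball lies in $Z$. Otherwise, by the definition of $\Theta$, there is $z$ with $M(z)>\frac12$ and $|z-y|\le L/2+R/4$. Then $B(z,R/4)\subset Z\cap B(y,L)$, again by \eqref{eq:lip-y}. In both cases we used $L\le\rho/2$.
\end{proof}

\section{The estimator and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The estimator}
Let $g:\R\to[-1,1]$ equal $-1$ on $(-\infty,\frac12]$, equal $1$ on $[\frac58,\infty)$, and be linear in between, with slope $16$. Define
\[
\sigma(t):=\max_{y\in\R^3}\Bigl(S(y)-\frac{|y_3-t|}L-\frac{|y|}\rho\Bigr),\qquad X:=\sup_{T\ge0}\int_0^Tg(\sigma(t))\dd t,\qquad J:=\{t\in\R:\sigma(t)\ge\tfrac12\}.
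\]
The term $|y|/\rho$ discards the very distant holes that occur even in the vacuum. The function $\sigma$ is continuous. Since $L\le\rho$, it satisfies $\sigma(t)\le1-|t|/\rho$, and so
\[
0\le X\le|J|\le\rho
\]
for every configuration. The sets $J_\eta:=\{\sigma\ge\frac12-\eta\}$ are bounded, so $|J_\eta|\downarrow|J|$ as $\eta\downarrow0$. For $t\in J$, every maximizer $y$ in the definition of $\sigma(t)$ satisfies
\begin{equation}\label{eq:maximizer}
S(y)\ge\tfrac12,\qquad|y_3-t|\le L/2,\qquad|y|\le\rho/2 .
\end{equation}
We will use the slabs $\Sigma_t:=\{z\in\R^3:|z_3-t|\le2L\}$, for which $\int\one_{\Sigma_t}(z)\dd t=4L$.

\subsection{Deterministic bounds}
\begin{lemma}\label{lem:X}
$X$ is shift-Lipschitz and translation-Lipschitz, and almost everywhere
\[
|\nabla X|^2\le\frac{CL}{R^3}\,|J|,\qquad|\Dt X-\hat z|\le\frac{16|J|}\rho+3\cdot\one_{\{\sigma(0)\le5/8\}} .
\]
\end{lemma}
\begin{proof}
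\emph{Shifts.} Let a tilde denote quantities evaluated at $A+v$. For $t\notin J\cup\tilde J$, both $g(\sigma(t))$ and $g(\tilde\sigma(t))$ equal $-1$. For $t\in J\cup\tilde J$, take a maximizer $y$ for the larger of $\sigma(t)$ and $\tilde\sigma(t)$, and use it as a competitor for the smaller. By \eqref{eq:maximizer}, $B(y,R)\subset\Sigma_t$. So \eqref{eq:lip-A} gives
\[
|\tilde\sigma(t)-\sigma(t)|\le\delta_0^{-1}R^{-3/2}\|\varphi_v\|_{L^2(\Sigma_t)} .
\]
By the Cauchy--Schwarz inequality in $t$,
\[
|\tilde X-X|\le16\int_{J\cup\tilde J}|\tilde\sigma-\sigma|\dd t\le CR^{-3/2}\,|J\cup\tilde J|^{1/2}L^{1/2}\|v\| .
\]
Since $|J\cup\tilde J|\le2\rho$, $X$ is shift-Lipschitz. As $v\to0$, $\tilde\sigma\to\sigma$ uniformly, so $|J\cup\tilde J|\to|J|$. This proves the first bound.

\emph{Translations.} By the covariance of $S$,
\[
\sigma(t;\tau_aA)=\max_y\Bigl(S(y)-\frac{|y_3+a_3-t|}L-\frac{|y+a|}\rho\Bigr),
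\]
which differs from $\sigma(t-a_3)$ by at most $|a|/\rho$. Put $I(T):=\int_0^Tg(\sigma(t))\dd t$ for $T\in\R$, and
\[
X_a:=\sup_{T\ge0}\int_0^Tg(\sigma(t-a_3))\dd t=\sup_{T\ge-a_3}I(T)-I(-a_3).
\]
The integrands defining $X(\tau_aA)$ and $X_a$ differ only on $J(\tau_aA)\cup(J+a_3)$, which is contained in $J_{|a|/\rho}+a_3$. Hence
\[
|X(\tau_aA)-X_a|\le\frac{16|a|}\rho\,\min\bigl(2\rho,|J_{|a|/\rho}|\bigr).
\]
As $I$ is $1$-Lipschitz, $|X_a-X|\le2|a|$. So $X$ is translation-Lipschitz, and $|\Dt X|\le16|J|/\rho+2$. If $\sigma(0)>\frac58$, then $I(T)=T$ near $T=0$, and therefore $X_a=X+a_3$ for small $a$. In this case $|\Dt X-\hat z|\le16|J|/\rho$.
\end{proof}

\subsection{Expectations}
\begin{lemma}\label{lem:expect}
$\langle|J|\rangle\le CL$ and $\Prob(\sigma(0)\le\frac58)\le5\lambda^{-8}$.
\end{lemma}
\begin{proof}
For $t\in J$, \eqref{eq:maximizer} and Proposition~\ref{prop:volume}(ii) show that $Z\cap\Sigma_t$ contains a ball of radius $R/4$. Integration over $t\in J$ gives $|B_{R/4}|\,|J|\le4L|Z|$. The first claim now follows from Proposition~\ref{prop:volume}(i).

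The supremum defining $\Theta(0)$ may be restricted to $|z|\le L$. Since $S\ge M$, this gives $\sigma(0)\ge\Theta(0)-L/\rho$. So $\sigma(0)\le\frac58$ implies $\Theta(0)\le\frac23$, and hence $W(0)^2\ge\ee^{-s/3}$. By Proposition~\ref{prop:electron} and Markov's inequality, this event has probability at most $5\ee^{-s/6}=5\lambda^{-8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Insert $X$ into Lemma~\ref{lem:boost}. By Lemmas~\ref{lem:X} and~\ref{lem:expect}, the bound $|J|^2\le\rho|J|$, and \eqref{eq:param},
\[
\frac\lambda h\le C\lambda\Bigl(\frac L\rho+\lambda^{-8}\Bigr)+\frac{CL^2}{R^3}\le C\,\frac{(\log\lambda)^2}{\lambda^{1/7}}
\]
for large $\lambda$. This is the asserted bound. It implies $h(\lambda)\ge\lambda^{8/7-\epsilon}$ for large $\lambda$ and $h(\lambda)/\lambda\to\infty$. In particular $h(\lambda)\ge\lambda$ beyond some $\lambda_*\ge1$. Lemma~\ref{lem:boost} gives $h\ge1$ for all $\lambda$, so $\iota_{\rm PF}(\alpha)\ge1/\lambda_*>0$.\qed

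\section{Discussion}\label{sec:discussion}

\subsection{The order of the self-energy}
No lower bound on the self-energy was assumed, but the argument yields one. Fix $C_0>0$, suppose that $E\le C_0\lambda^{5/7}$ along a sequence $\lambda\to\infty$, and run Section~\ref{sec:holes} with this $C_0$. The constant in \eqref{eq:volume} does not depend on $C_0$. By Proposition~\ref{prop:electron}, $\Theta(0)>\frac12$ with probability at least $\frac12$, and then $Z$ contains a ball of radius $R/4$. So \eqref{eq:volume} forces $R^5\le CE$, that is, $C_0^{-7/2}\le C$. Hence $E$ is of exact order $\lambda^{5/7}$, which is $\Lambda^{12/7}$ for bare mass one. This order was conjectured in \cite{LL99} and proved, with the sharp constant, in \cite{Fu26a}.

\subsection{Open problems}
The factor $(\log\lambda)^2$ is a constant multiple of $(L/R)^2$. It comes from the distance that the electron is allowed to keep from a deep hole, and we do not know whether it can be removed. Our estimator resolves the boundary of a shallow hole only on the scale $R$. If that boundary is much thinner, a finer estimator might give an exponent larger than $8/7$. The method gives no upper bound on $h$. It also does not cover spin $\frac12$, since both Lemma~\ref{lem:magnetic} and Theorem~\ref{thm:facts}(ii) use the absence of spin.

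\appendix
\section{The Lieb--Loss upper bound}\label{app:LL}

We prove \eqref{eq:LL} with the product states of \cite[Sect.~2]{LL99}. Let $u_1\ge0$ be an $L^2$-normalized Schwartz function with Fourier support in the unit ball. Put $\ell:=\lambda^{1/7}\ge1$, $u:=\ell^{-3/2}u_1(\cdot/\ell)$ and $U:=|e|\sqrt\lambda\,u$. Since $u$ is real, the cross term in the energy of $u\otimes\Psi$ vanishes. So, for normalized $\Psi\in D(\Hf^{1/2})$,
\begin{equation}\label{eq:product-state}
E=\inf\spec H\le\frac\lambda2\|\nabla u\|^2+\frac12\bigl\langle\Psi,\|UA\|_2^2\,\Psi\bigr\rangle+\|\Hf^{1/2}\Psi\|^2 .
\end{equation}

Let $\Pi$ be the projection onto frequencies $|k|\le2$ in $L^2(\R^3;\R^3)$. The map $v\mapsto Uv$ on $\K$ is injective, because $U$ is real analytic and non-zero. It is the restriction of $\Pi U\Pi\ge0$, whose trace is $C\int U$. So there are an orthonormal basis $(v_j)$ of $\K$ and an orthonormal system $(f_j)$ with
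\[
Uv_j=\beta_jf_j,\qquad\beta_j>0,\qquad\sum_j\beta_j\le C\int U\le C\lambda^{1/2}\ell^{3/2}.
\]
We have $\int\|UA\|_2^2\dd\mu<\infty$. If $f$ is orthogonal to all $f_j$, then $Uf\perp\K$, and $\ip f{UA}$ has variance zero. Thus the centred Gaussian variables $\xi_j:=\beta_j^{-1}\ip{f_j}{UA}$ satisfy $\|UA\|_2^2=\sum_j\beta_j^2\xi_j^2$ almost surely, and $\partial_{v_i}\xi_j=\delta_{ij}$.

Take $\Psi$ proportional to $\exp(-\frac12\sum_{j\le n}\beta_j\xi_j^2)$, with the vacuum in $\F_>$. Then $a_{v_j}\Psi=-\beta_j\xi_j\Psi$ for $j\le n$, and $a_{v_j}\Psi=0$ for $j>n$. By \eqref{eq:Hf}, the last two terms of \eqref{eq:product-state} add up to at most $\sum_j\beta_j^2\ip\Psi{\xi_j^2\Psi}$. Tilting a centred Gaussian measure by $\ee^{-Q}$, with $Q$ a non-negative quadratic form, lowers its covariance. Hence $\ip\Psi{\xi_j^2\Psi}\le\int\xi_j^2\dd\mu$ for all $j$. For $j\le n$, keeping only the factor $\ee^{-\beta_j\xi_j^2}$ gives $\ip\Psi{\xi_j^2\Psi}\le1/(2\beta_j)$. Letting $n\to\infty$, we obtain
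\[
E\le C\lambda\ell^{-2}+\frac12\sum_j\beta_j\le C\lambda^{5/7}.
\]

\section{The pull-through formula}\label{app:pull}

We recall the standard proof of \eqref{eq:pull}; compare \cite[Sect.~3.2]{HSi23}. Since $\psi\in D(\Hf)$, the function $k\mapsto|k|^{1/2}a(k)\psi$ is square integrable. Put $B(k):=\sqrt{2|k|}\;\overline{\hat w(k)}\cdot a(k)$. The canonical commutation relations give
\[
B(k)\Hf=(\Hf+|k|)B(k),\qquad B(k)V=(V+k)B(k)+\frac e{(2\pi)^{3/2}}\,\overline{\hat w(k)} .
\]
We use them in adjoint form, on finite-particle vectors $\eta$ with compactly supported components. Let $\zeta$ be a bounded measurable function. Then $\eta':=a^*(\zeta\sqrt{2|k|}\,\hat w)\eta$ lies in $D(H(0))$, so $\ip{(H(0)-E)\eta'}\psi=0$. Since $k\cdot\hat w(k)=0$, this equation reads
\[
\int\overline{\zeta(k)}\Bigl[\bigl\langle(H(-k)-E+|k|)\eta,B(k)\psi\bigr\rangle+\frac{\lambda e}{(2\pi)^{3/2}}\bigl\langle\eta,\overline{\hat w(k)}\cdot V\psi\bigr\rangle\Bigr]\dd k=0 .
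\]
So the bracket vanishes for almost every $k$, simultaneously for a countable set of vectors $\eta$ that is dense in the graph norm of $\Pf^2+\Hf$. By Theorem~\ref{thm:facts}(i) and the closed graph theorem, this set is a core of every $H(-k)$. By Theorem~\ref{thm:facts}(ii), $H(-k)-E+|k|\ge|k|$ is invertible for $k\ne0$. This proves \eqref{eq:pull}.

\end{document}
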